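\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\begin{center}
\rule{15cm}{1.5pt}\vspace{.6cm}

{\Large\bf Singularities of the degenerate Monge-Amp\`ere\\[3mm] equation in higher dimensions.}\\[4mm]

\rule{15cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the singularities of functions of $n$ variables whose Hessian has rank at most $k<n$. For $k=n-1$ this is the equation $\det D^2u=0$. If $k\geq2$ and $n\geq 2k$, we prove that every $C^2$ solution extends as a $C^{1,1}$ function across any closed set of zero $(n-2k+1)$-dimensional Hausdorff measure, and that this dimension is sharp. If $n<2k$, every finite set is the singular set of an entire solution, which can be chosen analytic. In $\R^3$ we determine the global structure of the analytic entire solutions with finitely many singularities. Finally, we disprove, for every $k\geq4$, the conjecture of Jerrard and Pakzad that $W^{2,k+1}$ solutions are $C^1$, and we prove that the corresponding statement for isometric immersions is true in every codimension $k<n$.
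\end{abstract}

\section{Introduction.}

By the theorem of Pogorelov \cite{P} and Hartman and Nirenberg \cite{HN}, the graph of an entire $C^2$ solution of $u_{xx}u_{yy}-u_{xy}^2=0$ is a cylinder. G\'alvez and Nelli \cite{GN} extended this description to the plane with finitely many punctures. They proved that every singularity is the vertex of a piece of a cone, and that an analytic solution is a cylinder or a cone, so that it has at most one singularity. They ended by asking what happens in higher dimensions. This paper addresses that question.

In $n$ variables the equation $\det D^2u=0$ is the last member of the family
\begin{equation}\label{eq}
\rank D^2u\leq k,\qquad 1\leq k<n.
\end{equation}
Geometrically, (\ref{eq}) says that the Gauss map of the graph of $u$ has rank at most $k$. The local theory goes back to \cite{CL,HN,H}. The cylinder theorem fails for $n\geq3$, as Sacksteder \cite{Sa} observed. Further regular examples and structure results can be found in \cite{AG,B,F,IM,Sz}, and Bernstein theorems for convex solutions in \cite{DGJ}.

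Singularities of (\ref{eq}) in higher dimensions have been studied in Sobolev classes. Extending \cite{Pa,LP}, Jerrard and Pakzad \cite{JP} proved that a $W^{2,p}$ function satisfying (\ref{eq}) almost everywhere is $C^1$ and developable if $p\geq\min\{2k,n\}$. They proved the same for $W^{2,p}$ isometric immersions of domains of $\R^n$ into $\R^{n+k}$. For functions the result fails if $p<k+1$ (see also \cite{LMP}), and they conjectured in \cite[Section 1.2]{JP} that $p\geq k+1$ is enough.

Our results are arranged as follows. Section \ref{s2} recalls the local structure of the solutions. In Section \ref{s3} we find the smallest possible dimension of a singular set. For $k\geq2$ and $n\geq2k$, every closed set $E$ with $\Ha^{n-2k+1}(E)=0$ is removable, with no hypothesis on $u$ or its derivatives near $E$ (Theorem \ref{t1}). The proof has two parts. Each column of the Hessian satisfies a Harnack inequality along an affine subspace of dimension $n-2k+1$, unless the solution has a conical piece. Conical pieces are then excluded by Stokes' theorem.

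In Section \ref{s4} we show that the range $n<2k$ behaves in the opposite way. There, every finite set is the singular set of an analytic entire solution, and also of a smooth one whose gradient is discontinuous at each of the given points (Theorem \ref{t2}). None of these singularities is conical. Hence both conclusions of \cite{GN} quoted above fail for $\det D^2u=0$ in every dimension $n\geq3$. It also follows that Theorem \ref{t1} is sharp, and that isolated singularities exist exactly when $n<2k$ or $(n,k)=(2,1)$.

Section \ref{s5} gives the statement that replaces the analytic classification of \cite{GN} in $\R^3$. An analytic entire solution with finitely many singularities is a cone, or a cylinder, or is affine on a family of parallel planes, or else it is globally $C^1$ and its gradient is constant along a fibration of $\R^3$ by lines (Theorem \ref{t3}).

In Section \ref{s6} we turn to the conjecture of Jerrard and Pakzad. It fails whenever $k\geq4$ and $n\geq k+4$. Their exponent $\min\{2k,n\}$ is optimal for infinitely many pairs $(n,k)$ with $2\leq k\leq n-2$, the first being $(6,4)$, and in large dimension no exponent up to $3k/2-7/6$ is enough (Theorem \ref{t4} and Corollary \ref{c2}). For isometric immersions, in contrast, the exponent $k+1$ always suffices (Theorem \ref{t5}).

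\section{Preliminaries.}\label{s2}

Until Section \ref{s6}, a \emph{solution} is a $C^2$ function satisfying (\ref{eq}) on an open set. We write $\Ha^s$ for Hausdorff measure.

\begin{defi}
Let $E$ be a relatively closed subset of an open set $\Omega$, and $u$ a solution in $\Omega\setminus E$. We say that $E$ is \emph{removable} for $u$ if $u$ extends to a function in $C^{1,1}_{loc}(\Omega)$. An \emph{isolated singularity} is an isolated point of $E$ which is not removable.
\end{defi}

In \cite{GN} a point is called singular if there is no $C^2$ extension. The singularities constructed below are therefore singular in that sense too.

The next lemma is classical \cite{CL,HN,H}. We prove it because we need its explicit formulas under $C^2$ regularity.

\begin{lem}\label{leaf}
Let $G\subseteq\R^n$ be open and let $u\in C^2(G)$ satisfy $\rank D^2u\leq j$, with equality at $p$. Put $T=\ker D^2u(p)$ and $P=p+T$, and call \emph{leaf} of $p$ the component $L$ of $P\cap G$ containing $p$. Then $\nabla u$ is constant on $L$, $\ker D^2u=T$ on $L$, and there is an affine map $A$ from $P$ to the symmetric endomorphisms of $T^\perp$ such that
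$$
D^2u(x)|_{T^\perp}=A(x)^{-1},\qquad x\in L.
$$
The plane $P$ and the map $A$ depend continuously on $p$.
\end{lem}
\begin{proof}
Choose coordinates $(x,y)\in\R^j\times\R^{n-j}$ with $u_{xx}(p)$ invertible. Near $p$ we can use $(\xi,y)$ as coordinates, where $\xi=u_x$. The function $v(\xi,y)=\xi\cdot x-u$ is $C^2$, since $v_\xi=x$ and $v_y=-u_y$. The rank condition gives $v_{yy}=-(u_{yy}-u_{yx}u_{xx}^{-1}u_{xy})=0$. Thus $v=g(\xi)+y\cdot f(\xi)$ for some $C^2$ maps $g,f$, and
\begin{equation}\label{leg}
x=\nabla g(\xi)+y\cdot\nabla f(\xi),\qquad \nabla u=(\xi,-f(\xi)),\qquad u_{xx}^{-1}=D^2g(\xi)+y\cdot D^2f(\xi).
\end{equation}
The level sets of $\xi$ are pieces of $(n-j)$-planes on which $\nabla u$ is constant, so they are tangent to the kernel. On each of them, $D^2u|_{T^\perp}$ and $u_{xx}$ differ by a congruence which depends only on $T$. This proves the lemma near $p$, including the continuous dependence.

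Extend $A$ affinely to $P$, and consider the points of $L$ near which, within $L$, we have $D^2u|_T=0$ and $D^2u\,A=I$ on $T^\perp$. They form an open subset of $L$. At a limit point in $L$ both identities still hold. So the local statement applies there, and the affine map it provides agrees with $A$ on an open set. Hence this subset is all of $L$.
\end{proof}

We will also use the following standard fact. Let $E$ be relatively closed in an $s$-dimensional ball, with $\Ha^{s-1}(E)=0$. Then almost every ray from a given point outside $E$ misses $E$, because radial projection is locally Lipschitz. In particular, the complement of $E$ is connected and dense.

\section{Removable singular sets.}\label{s3}

Throughout this section we assume
$$
k\geq2,\qquad n\geq2k,\qquad d:=n-2k+1,\qquad \Ha^d(E)=0,
$$
where $E$ is relatively closed in $\Omega\subseteq\R^n$, and $u$ is a solution in $\Omega\setminus E$. We fix an open ball $B$ with $\overline B\subset\Omega$, and put $G=B\setminus E$ and $Q=D^2u$. Our aim is to bound $Q$ on compact subsets of $B$. The bound will come from the values of $Q$ on the following sets.

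\begin{lem}\label{test}
Let $B_{3r}(x_0)\subseteq B$. There are $r'\in(0,r)$ and an open set $\Gamma$, with compact closure in $B_r(x_0)\setminus E$, such that every affine subspace of dimension at least $d$ which meets $B_{r'}(x_0)$ also meets $\Gamma$.
\end{lem}
\begin{proof}
Each $d$-plane through $x_0$ contains a point of $B_r(x_0)\setminus E$. A small ball around that point meets all nearby $d$-planes. By compactness of the Grassmannian, finitely many such balls suffice.
\end{proof}

Let $p\in G$ be a point where $Q$ has rank $k$, and let $P,T,A$ be given by Lemma \ref{leaf}. Since $k\geq2$, we have $d\leq\dim P-1$. Hence $(P\cap B)\setminus E$ is connected, and it is the leaf of $p$. The zeros of $\det A$ in $P\cap B$ can only lie in $E$.

\begin{defi}
A point of rank $k$ is \emph{focal} if $\det A$ vanishes somewhere in $P\cap B$. We denote the set of focal points by $W$. It is a union of leaves.
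\end{defi}

\begin{lem}\label{harnack}
In any compact subset of $B$, $Q$ is bounded on the set of non-focal points of rank $k$.
\end{lem}
\begin{proof}
With the notation of Lemma \ref{test}, let $p\in B_{r'}(x_0)$ be such a point. Take a unit vector $w\in T^\perp$ and put $v=Q(p)w\neq0$. The set
$$
N=\{x\in P:\ A(x)v\in\R w\}
$$
is an affine subspace through $p$ of dimension at least $(n-k)-(k-1)=d$. On $N$ we can write $A(x)v=\lambda(x)w$, with $\lambda$ affine and $\lambda(p)=1$. As $p$ is not focal, $\lambda>0$ on $N\cap B$.

Choose $x\in N\cap\Gamma$. The point $2p-x$ lies in $N\cap B$, so $\lambda(x)=2-\lambda(2p-x)<2$. Therefore
$$
|Q(p)w|=\lambda(x)\,|Q(x)w|\leq2\sup\nolimits_\Gamma|Q|.\qedhere
$$
\end{proof}

Next we show that the focal leaves form pieces of cones.

\begin{lem}\label{cone}
The set $W$ is open. If $p\in W$, there is a $(d-1)$-plane $\Lambda$ which meets $B$ and is contained in the planes of all points near $p$. Moreover, $k$ is even, and $Q(p)$ has $k/2$ positive and $k/2$ negative eigenvalues.
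\end{lem}
\begin{proof}
Let $A(a)v_0=0$, with $a\in P\cap B$ and $v_0\neq0$. The zero set $\Lambda$ of the affine map $P\to T^\perp$, $x\mapsto A(x)v_0$, has dimension at least $n-2k=d-1$. Since $\Lambda\cap B\subseteq E$, its dimension is exactly $d-1$, and the map is onto.

Surjectivity is an open condition. Let $p'$ be near $p$, with data $P',T',A'$, and let $v\in T'^\perp$ be near $v_0$. Then
$$
\Lambda(p',v)=\{x\in P':\ A'(x)v=0\}
$$
is a $(d-1)$-plane which meets $B$ and depends continuously on $(p',v)$. So $p'$ is focal, and $\Lambda(p',v)\cap B\subseteq E$.

We claim that $\Lambda(p',v)=\Lambda$. Otherwise we would have a non-constant continuous path of such planes. Write them as graphs of affine maps $h_\tau:\Lambda\to\Lambda^\perp$. Some component of $h_\tau$ takes different values, for two values of $\tau$, on an open subset of $\Lambda$ close to $a$. By the intermediate value theorem, a linear projection of $E$ to $\Lambda\times\R$ has interior points. This contradicts $\Ha^d(E)=0$.

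Taking $p'=p$ and letting $v$ vary in an open set, we get $A(a)=0$. Thus $A(2a-x)=-A(x)$. We can choose $x$ so that $x$ and $2a-x$ both belong to the leaf. The signature of $A$ is constant on the leaf, which is connected, and the last assertion follows.
\end{proof}

\begin{pro}\label{nofocal}
There are no focal points.
\end{pro}
\begin{proof}
Suppose that $p\in W$, and let $V$ be the orthogonal complement in $T$ of the direction of $\Lambda$. Then $\dim V=k$. We first choose $a\in\Lambda\cap B$ and $\rho>0$ such that the disc $D=\{a+\zeta:\ \zeta\in V,\ |\zeta|\leq\rho\}$ satisfies
$$
D\subset B,\qquad \partial D\cap E=\emptyset,\qquad \Ha^k(D\cap E)=0.
$$
Almost every small disc will do. For the second condition, consider the Lipschitz map $P\to\Lambda\times\R$ given by the projection onto $\Lambda$ and the distance to $\Lambda$. It sends $E\cap P$ to a null set, as its target has dimension $d$. The third condition follows from Fubini's theorem.

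The projection of $E$ to $V^\perp$ is also null. So there is a sequence of vectors $b\to0$ for which the discs $D_b=D+b$ miss $E$. Let $h=(h^1,\dots,h^k)$ be the component of $\nabla u$ in $V$. The Jacobian of $h$ on $D_b$ is the determinant $J$ of the quadratic form $Q|_V$. We estimate its integral in three steps.

\emph{The total integral tends to zero.} The sphere $\partial D$ lies in the leaf of $p$, so $h$ has a constant value $q$ on it. Also, $Q$ is bounded near $\partial D$. By Stokes' theorem,
$$
\int_{D_b}J=\int_{\partial D_b}(h^1-q^1)\,dh^2\wedge\dots\wedge dh^k\longrightarrow0.
$$

\emph{The integral over $D_b\setminus W$ tends to zero.} On this set $J$ is uniformly bounded, by Lemma \ref{harnack} and because $J=0$ where the rank is less than $k$. The open set $W$ contains $D\setminus E$, which has full measure in $D$. Hence $\Ha^k(D_b\setminus W)\to0$.

\emph{The integral over $D_b\cap W$ stays away from zero.} At a point of $W$, the form $Q|_V$ is degenerate if $V$ meets $\ker Q$ non-trivially. Otherwise it has signature $(k/2,k/2)$, by Lemma \ref{cone}. So $(-1)^{k/2}J\geq0$ on $W$, and there is no cancellation.

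Take $p'\notin P$ close to $p$, so that its plane $P'$ contains $\Lambda$. If $T'\cap V\neq\{0\}$, then $P\cap P'$ would have dimension at least $d$ and would contain a point of $G$. The kernel of $Q$ at that point would be both $T$ and $T'$, giving $P=P'$. Hence $\R^n=T'\oplus V$ and $J(p')\neq0$.

Fix a small neighborhood $O\subseteq W$ of $p'$. Then $h(O)$ has positive measure in $V$. The planes of the points of $O$ pass through $a$ and are uniformly transverse to $V$. So, for small $b$, each of them meets $D_b$. The intersection point is not in $E$, and thus belongs to the corresponding leaf. Consequently $h(D_b\cap W)\supseteq h(O)$, and the area formula gives
$$
\Big|\int_{D_b\cap W}J\Big|=\int_{D_b\cap W}|J|\geq\Ha^k(h(O))>0.
$$
The three steps are incompatible.
\end{proof}

We can now prove the main result of this section.

\begin{teo}\label{t1}
Let $k\geq2$ and $n\geq2k$. Let $E$ be a relatively closed subset of an open set $\Omega\subseteq\R^n$, with $\Ha^{n-2k+1}(E)=0$. Then every $u\in C^2(\Omega\setminus E)$ with $\rank D^2u\leq k$ extends to a function in $C^{1,1}_{loc}(\Omega)$.
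\end{teo}
\begin{proof}
We show, by descending induction on $j\geq1$, that $Q$ is bounded on $\{\rank Q\geq j\}$ in every compact subset of $B$. For $j=k$ this follows from Lemma \ref{harnack} and Proposition \ref{nofocal}.

Let $j<k$, and let $G_j$ be the interior of $\{x\in G:\ \rank Q(x)\leq j\}$. Every point of $G\setminus G_j$ is a limit of points of larger rank. So, by induction, $Q$ is bounded on $G\setminus G_j$ in compact subsets of $B$.

With the notation of Lemma \ref{test}, let $p\in G_j\cap B_{r'}(x_0)$ have rank $j$, and apply Lemma \ref{leaf} in $G_j$. Given a unit vector $w\in T^\perp$, put $v=Q(p)w$. The affine subspace $N=\{x\in P:\ A(x)v=w\}$ contains $p$ and has dimension at least $n-2j\geq d+1$. It meets the open set $\Gamma$, and almost every ray from $p$ in $N$ misses $E$. So there is $x\in N\cap\Gamma$ with $[p,x]\cap E=\emptyset$.

Let $x'$ be the first point of this segment outside $G_j$, or $x'=x$ if there is none. Then $Qw=v$ on $[p,x')$, and by continuity $Q(x')w=v$. Since $x'\in B_r(x_0)$ lies in $\Gamma$ or in $G\setminus G_j$, we obtain a bound for $|v|$ which does not depend on $p$ or $w$. This completes the induction.

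Finally, $\Ha^{n-1}(E)=0$. Integrating $Q$ along segments which miss $E$, we see that $\nabla u$ is Lipschitz on $B'\setminus E$ for every ball $B'\Subset B$. The theorem follows.
\end{proof}

\section{Entire solutions with prescribed singularities.}\label{s4}

Now let $k<n<2k$, and put $m=n-k\leq k-1$. We write the points of $\R^n$ as
$$
(x,y,s)\in\R^{k-1}\times\R^m\times\R,
$$
and regard $\R^m$ as a subspace of $\R^{k-1}$. Our examples are envelopes
\begin{equation}\label{env}
u(x,y,s)=\min_{-1<t<1}\Phi,\qquad \Phi=st+\varphi(t)+\Psi(t,z),\qquad z=x-ty-\gamma(t).
\end{equation}
Suppose that the minimum is attained at a unique $t$, at which $\Phi_{tt}>0$. Then $t$ depends smoothly on $(x,y,s)$, and
$$
u_x=\Psi_z,\qquad u_y=-t\,\Psi_z|_{\R^m},\qquad u_s=t.
$$
So $\nabla u$ factors through $(t,z)\in\R^k$, and (\ref{eq}) holds. The point is to make $\Phi$ convex in $t$, with degenerate minima only where we want them. We put $\psi(t)=1-t^2$.

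\begin{teo}\label{t2}
Let $k<n<2k$, and let $F\subset\R^n$ be a non-empty finite set. Then there are Lipschitz functions on bounded sets, $u_1,u_2:\R^n\to\R$, which solve (\ref{eq}) in $\R^n\setminus F$ and satisfy:
\begin{enumerate}
\item $u_1$ is $C^\infty$ in $\R^n\setminus F$ and is not differentiable at any point of $F$;
\item $u_2$ is analytic in $\R^n\setminus F$ and $C^1$ in $\R^n$, and $D^2u_2$ is unbounded near each point of $F$.
\end{enumerate}
Neither function is a cone on any open set of rays issuing from a point of $F$.
\end{teo}
\begin{proof}
After a rotation, the points $p_i=(x_i,y_i,s_i)$ of $F$ satisfy $s_1>\dots>s_N$. Choose disjoint compact intervals $I_1<\dots<I_N$ in $(-1,1)$. In case 1 they have positive length, and in case 2 they are points. Choose $\gamma:\R\to\R^{k-1}$, smooth in case 1 and polynomial in case 2, such that
$$
\gamma(t)=x_i-ty_i,\qquad\gamma'(t)=-y_i,\qquad\gamma''(t)=0\qquad\text{for } t\in I_i.
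$$
Fix $\varepsilon>0$ with $\frac\varepsilon2\int_{-1}^1|\gamma''|^2<s_i-s_{i+1}$ for all $i<N$.

Let $\omega_0\geq0$ be a smooth function on $\R$, polynomial in case 2, whose zero set is $\bigcup I_i$. We put $\omega=\psi^{-2}\omega_0h$, where $h$ is a polynomial which is positive on $[-1,1]$. As $h$ varies, the integrals of $\omega$ over the $N-1$ gaps between the intervals describe a convex cone in $\R^{N-1}$. By the Weierstrass theorem its closure contains the positive orthant, so the cone contains the open positive orthant. Therefore we can choose $h$, and then $\varphi$, so that
$$
\varphi''=\tfrac\varepsilon2|\gamma''|^2+\omega,\qquad \varphi'=-s_i\ \text{ on } I_i.
$$
Note that $\varphi\to+\infty$ as $t\to\pm1$.

Define $u$ by (\ref{env}) with $\Psi=\varepsilon|z|^2/\psi$. For $(x,y,s)$ in a bounded set, the minimum is attained in a fixed compact subinterval, so $u$ is Lipschitz there. We have $z'=-y-\gamma'$ and $z''=-\gamma''$. Differentiating twice and completing squares,
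\begin{equation}\label{squares}
\Phi_{tt}=\omega+\frac{2\varepsilon}{\psi}\Big|z'-\frac{\psi'}{\psi}z\Big|^2+2\varepsilon\Big|\frac z\psi-\frac{\gamma''}2\Big|^2 .
\end{equation}
Thus $\Phi$ is convex in $t$. Moreover, $\Phi_{tt}=0$ exactly when $t$ lies in some $I_i$ and $z=z'=0$, that is, when $t\in I_i$, $x=x_i$ and $y=y_i$. In that case $\Phi_t=s-s_i$.

Consequently, outside $F$ the minimum is non-degenerate and unique. By the implicit function theorem, $u$ is a smooth solution there, and it is analytic in case 2. At $p_i$ the set of minimizers is $I_i$.

In case 1 we have $u(x_i,y_i,s)\leq u(p_i)+\min_{t\in I_i}t(s-s_i)$, so $u$ is not differentiable at $p_i$. In case 2 the minimizer is unique everywhere, hence continuous, and $u$ is $C^1$. But $u_{ss}=-1/\Phi_{tt}\to-\infty$ at $p_i$.

Finally, outside $F$ the map $(x,y,s)\mapsto(t,z)$ is a submersion, and $\nabla u$ determines $(t,z)$. If $\nabla u$ is constant along a ray issuing from $p_i$, then $t\in I_i$ and $z=0$ on that ray. Such rays do not fill an open set.
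\end{proof}

Together with Theorem \ref{t1}, this determines when isolated singularities occur.

\begin{cor}\label{c1}
Solutions of (\ref{eq}) with an isolated singularity exist if and only if $n<2k$ or $(n,k)=(2,1)$. For $k\geq2$ and $n\geq2k$ there are solutions which are smooth outside an affine subspace of dimension $n-2k+1$, and differentiable at none of its points.
\end{cor}
\begin{proof}
The case $n<2k$ is Theorem \ref{t2}, and cones are singular for $(n,k)=(2,1)$. The case $k\geq2$, $n\geq2k$ is Theorem \ref{t1}. If $k=1$, $n\geq3$ and $E$ is a point, the leaves are again of the form $(P\cap B)\setminus E$. The scalar affine function $A$ cannot have an isolated zero, so there are no focal points, and the proof of Lemma \ref{harnack} bounds the Hessian.

For the last assertion, take $u_1$ in $\R^{2k-1}$ with one singularity, and add $n-2k+1$ variables on which it does not depend.
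\end{proof}

\section{Analytic entire solutions in dimension three.}\label{s5}

The three cases for the rank of $D^2f$ in the proof below correspond to the trivial, parabolic and hyperbolic types of the theory of regular complete hypersurfaces \cite{Sz}. What has to be understood here is the behavior of the leaves at the singularities and at the points where the rank drops.

\begin{teo}\label{t3}
Let $F\subset\R^3$ be finite, and let $u$ be an analytic solution of $\det D^2u=0$ in $\R^3\setminus F$. Then one of the following holds.
\begin{enumerate}
\item $u$ is a cone: $u(p+\rho\theta)=u_0+\rho\,\alpha(\theta)$ for $\rho>0$, with $p\in\R^3$ and $\alpha$ analytic on $\Sp^2$.
\item $u$ extends analytically to $\R^3$, and in suitable linear coordinates
$$
u=\alpha(x,y)+c_0z\qquad\text{or}\qquad u=a(z)x+b(z)y+c(z).
$$
\item $u$ extends to a $C^1$ function on $\R^3$, and $\nabla u$ is constant along the fibers of a continuous fibration of $\R^3$ by complete straight lines. On a dense open set, $D^2u$ has one positive and one negative eigenvalue.
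\end{enumerate}
In case 3, every finite set occurs as the set of singularities.
\end{teo}
\begin{proof}
The last sentence follows from Theorem \ref{t2}, once the rest is proved. We assume that cases 1 and 2 do not hold.

\emph{Step 1: almost all leaves are complete lines.} If $D^2u\,e=0$ on an open set for a fixed $e\neq0$, this holds everywhere by analyticity, and $u$ has the first form in case 2. This would happen if the rank were at most one everywhere, for the leaves of rank one would be disjoint planes, up to $F$, and hence parallel. So the rank is two on a dense open set $R$. For $x\in R$ put $\ell(x)=x+\ker D^2u(x)$.

Given $p\in\R^3$, suppose that $D^2u(x)(x-p)=0$ on an open set. Then this holds everywhere, $u-(x-p)\cdot\nabla u$ is constant, and $u$ is a cone. Therefore
\begin{equation}\label{nd}
\{x\in R:\ p\in\ell(x)\}\ \text{ is nowhere dense, for every } p\in\R^3.
\end{equation}
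Thus $R_0=\{x\in R:\ \ell(x)\cap F=\emptyset\}$ is open and dense, and its leaves are complete lines. By (\ref{leg}), they are locally of the form $t\mapsto(\nabla g(\xi)+t\nabla f(\xi),t)$, with $\xi\in\R^2$ and
\begin{equation}\label{pencil}
\det(D^2g+tD^2f)\neq0\qquad\text{for all } t\in\R.
\end{equation}

\emph{Step 2: $D^2f$ is generically invertible.} If $D^2f=0$ on an open set, the leaves there are parallel, which we have excluded. Suppose that $D^2f$ has rank one on an open set, with kernel spanned by $e=e(\xi)$. The determinant in (\ref{pencil}) is then affine in $t$, hence constant, and this means that $D^2g(e,e)=0$.

By Lemma \ref{leaf} applied to $f$, through each $\xi_0$ there is a segment in the direction $e$ on which $\nabla f$ is constant. Both $f$ and $g$ are affine on it. The corresponding leaves of $u$ have the same direction $\nu=(\nabla f(\xi_0),1)$. They fill an open strip in the plane
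$$
\Pi=\{(x,t):\ e\cdot x=e\cdot\nabla g(\xi_0)+t\,e\cdot\nabla f(\xi_0)\},
$$
and on this strip $u=\xi_0\cdot x-g(\xi_0)-tf(\xi_0)$. By analyticity, $u$ is affine and $D^2u\,\nu=0$ on $\Pi\setminus F$.

Two such planes $\Pi_1,\Pi_2$ with $\nu_1\neq\nu_2$ are disjoint. Indeed, a common line would be transverse to one of the two directions, say $\nu_1$. It would then cross the strip of $\Pi_1$ at a point of rank two whose kernel contains both $\nu_1$ and $\nu_2$. As $\nu$ is not constant, all these planes are parallel. They fill an open set, so by analyticity $u$ has the second form in case 2.

Hence $\det D^2f\neq0$ on a dense open subset $R_1$ of $R_0$. There the direction of $\ell(x)$ defines a submersion into $\R P^2$. Letting $t\to\pm\infty$ in (\ref{pencil}), we see that $D^2f$ and $-D^2f$ have the same signature as $D^2g$. So the Hessian of $u$ is indefinite on $R_1$.

\emph{Step 3: the limit directions at a point form a connected set.} For $p\in\R^3$, let $X_p\subseteq\R P^2$ be the set of limits of the directions of $\ell(x)$ as $x\to p$ in $R$. The direction of $\ell(x)$ is the image of the analytic rank one matrix $\cof D^2u(x)$. On a segment which misses $F$ and has its ends in $R$, this direction extends continuously across the finitely many zeros of that matrix: divide by a power of the parameter.

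Given two elements of $X_p$, take such segments shrinking to $p$, with the directions at their ends converging to these elements. A Hausdorff limit of the resulting connected sets of directions is a connected subset of $X_p$ containing both.

\emph{Step 4: $X_p$ is a single point.} Consider
$$
Y=\{\theta\in\Sp^2:\ D^2u(p\pm\rho\theta)\,\theta=0\ \text{ for all small }\rho>0\}.
$$
This is an analytic subset of $\Sp^2$, and $Y\neq\Sp^2$ by (\ref{nd}). It contains the unit vectors representing $X_p$, because the corresponding lines through $p$ are limits of complete leaves.

Suppose that $X_p$ is not a point. By Step 3, $Y$ has dimension one. A real analytic curve has an even number of half-branches at each point \cite{Su}. So $Y$ is a finite graph whose vertices have even degree, and it contains a simple closed curve $\sigma$. By analyticity along rays, and by continuity for the finitely many rays which meet $F$, we have
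$$
D^2u(p\pm\rho\theta)\,\theta=0\qquad\text{for all }\theta\in\sigma\text{ and }\rho>0,\text{ outside } F.
$$

Call a leaf in $R_1$ \emph{generic} if it misses $p$ and its direction is not in $Y$. By (\ref{nd}) and Step 2, the generic leaves fill a dense set. A generic leaf cannot meet a line $p+\R\theta$ with $\theta\in\sigma$, since at a common point $\theta$ would span the kernel. So the plane through $p$ and the leaf determines a great circle disjoint from $\sigma$.

Using one generic leaf, we find that $\sigma$ lies in an open hemisphere, where it bounds an open disc. Now take a generic leaf through a point of the cone over this disc. Its great circle meets the disc and leaves the hemisphere, so it crosses $\sigma$. This is a contradiction.

Therefore $\ell$ extends continuously to $\R^3$. Each $\ell(p)$ is a limit of complete leaves. So $\ell(q)=\ell(p)$ for $q\in\ell(p)$, and $\nabla u$ is constant on $\ell(p)\setminus F$. Near a point of $F$, choose a continuous unit field $\theta$ tangent to the lines. For a small fixed $\rho>0$ we have $\nabla u(x)=\nabla u(x+\rho\theta(x))$, and the right-hand side is continuous across that point. Thus case 3 holds.
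\end{proof}

\section{Sobolev solutions and isometric immersions.}\label{s6}

In this section (\ref{eq}) is understood almost everywhere, and $p$ denotes an exponent. We write $X\lesssim Y$ for $X\leq CY$, with $C$ independent of the point in the bounded region under consideration.

Let $\varrho$ be the Hurwitz-Radon function, $\varrho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\leq b\leq3$. By the theorem of Hurwitz and Radon \cite{Sh}, if $m\leq\varrho(j)$ there are $j\times j$ matrices $M(y)$, linear in $y\in\R^m$, with $M(y)^TM(y)=|y|^2I$. For $j=m=2$ one can take complex multiplication. The relevance of these numbers to leaves of relative nullity is well known \cite{F}.

\begin{teo}\label{t4}
Assume one of the following conditions:
\begin{enumerate}
\item $k$ is even, $1\leq n-k\leq\varrho(k/2)$ and $1\leq p<n$;
\item $3\leq k<n<2k$, $p\geq k$ and $\ \dfrac{n-1}{p-1}+\dfrac{k-1}{p+1}>2$.
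\end{enumerate}
Then there is a function $u\in W^{2,p}$ on a ball of $\R^n$, with $\rank D^2u\leq k$ almost everywhere, which is not $C^1$. In case 1, $u$ is $C^2$ except at one point.
\end{teo}
\begin{proof}
\emph{Case 1.} Put $j=k/2$ and $m=n-k$. Fix an even integer $\beta\geq4$ with $(\beta-2)n\geq\beta p$. We work on the set
$$
\Delta=\{\xi=(a,b)\in\R^j\times\R^j:\ |a|\leq1,\ |b|\leq2\},
$$
with $e=|b|^2-1$ and $\delta=|a|+e_+$. The zero set of $\delta$ is the disc $K=\{a=0,\ |b|\leq1\}$.

Choose $\chi\in C_c^\infty(\R^j)$ with $\chi(\zeta)=|\zeta|^2$ for $|\zeta|\leq1$. Let $h(a,e)=e^\beta\chi(a/e)$ for $e>0$, and $h=0$ for $e\leq0$. This function is homogeneous of degree $\beta$ and smooth away from the origin. For small $\varepsilon>0$ define the $C^3$ function
$$
g(\xi)=|a|^\beta(5-|b|^2)-e_+^\beta+\varepsilon h(a,e).
$$
We have $g_{aa}\geq2\varepsilon e^{\beta-2}I$ for $|a|\leq e$, and $g_{aa}\geq(\beta-C\varepsilon)|a|^{\beta-2}I$ for $|a|\geq e$. Also $|h_e|\lesssim e_+^{\beta-1}$ and $|h_{ee}|\lesssim e_+^{\beta-2}$, so that
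$$
-g_{bb}=2|a|^\beta I+\big(\beta(\beta-1)e_+^{\beta-2}-\varepsilon h_{ee}\big)\nabla e\otimes\nabla e+2\big(\beta e_+^{\beta-1}-\varepsilon h_e\big)I\geq\big(2|a|^\beta+e_+^{\beta-1}\big)I.
$$
Put $S=\mathrm{diag}(I,-I)$, $H(y)(a,b)=(M(y)b,M(y)^Ta)$ and $A=D^2g(\xi)+H(y)$. The mixed derivatives of $g$ and the matrix $H(y)$ do not contribute to $\langle SAv,v\rangle$. Hence, for some $c,C_0>0$,
\begin{equation}\label{mono}
\langle SAv,v\rangle\geq c\,\delta^\beta|v|^2,\qquad|D^2g|\leq C_0\delta^{\beta-2},\qquad|H(y)v|=|y||v|.
\end{equation}
In particular, $A$ is invertible unless $\xi\in K$ and $y=0$.

For $(x,y)\in\R^k\times\R^m$, the function $\xi\cdot x-g(\xi)-a\cdot M(y)b$ is concave in $a$ and convex in $b$. By the minimax theorem it has saddle points in $\Delta$. Let $u(x,y)$ be its saddle value, which is a locally Lipschitz function of $(x,y)$. An interior point $\xi$ is a saddle point exactly when
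\begin{equation}\label{saddle}
x=\nabla g(\xi)+H(y)\xi.
\end{equation}

Suppose that $\xi\neq\tilde\xi$ are saddle points for the same $(x,y)$, and let $v=\tilde\xi-\xi$. Adding their variational inequalities gives $\int\langle SAv,v\rangle\leq0$ along $[\xi,\tilde\xi]$. By (\ref{mono}), both points lie in $K$. There $\nabla g=0$, so (\ref{saddle}) forces $(x,y)=0$. Thus the saddle point is unique for $(x,y)\neq0$, and the set of saddle points for $(x,y)=0$ is $K$.

By compactness, the saddle points are interior for $(x,y)$ in a small ball $\mathcal B$ centered at the origin. By the implicit function theorem, $\xi$ is a $C^1$ function on $\mathcal B\setminus\{0\}$, and
$$
u_x=\xi,\qquad u_{y_i}=-a\cdot M(e_i)b,
$$
where $e_1,\dots,e_m$ is the standard basis. So $u$ is a $C^2$ solution of (\ref{eq}) in $\mathcal B\setminus\{0\}$, with $|D^2u|\lesssim|A^{-1}|$. For $\xi\in K$ and small $y\neq0$ we have $u_x(H(y)\xi,y)=\xi$. Hence every point of $K$ is a limit value of $u_x$ at the origin, and $u$ is not $C^1$.

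To estimate the Hessian we use the variables $(\xi,y)$, in which $dx\,dy=|\det A|\,d\xi\,dy$. We split the domain according to (\ref{mono}). If $|y|\leq2C_0\delta^{\beta-2}$, then $|A^{-1}|\lesssim\delta^{-\beta}$ and $|\det A|\lesssim\delta^{(\beta-2)k}$. Otherwise $|A^{-1}|\leq2/|y|$ and $|\det A|\lesssim|y|^k$. Therefore
$$
\int_{\mathcal B}|D^2u|^p\lesssim\int_{\Delta\setminus K}\delta^{(\beta-2)n-\beta p}\,d\xi+\int_{|y|<1}|y|^{k-p}\,dy<\infty,
$$
and $u\in W^{2,p}(\mathcal B)$.

\emph{Case 2.} By hypothesis, there is $q\in(1,2)$ with
\begin{equation}\label{q}
(2-q)(p+1)<k-1,\qquad q(p-1)<n-1.
\end{equation}
Define $u$ by (\ref{env}), with $\gamma=0$ and $\Psi=\psi\,N(z/\psi)$, where $N(\zeta)=|\zeta|^q$. We take $\varphi\geq0$ smooth and convex, equal to zero on $[-\frac12,\frac12]$, and tending to $+\infty$ at $\pm1$. Then $u(0)=0$ and $u(0,0,s)\leq-|s|/2$, so $u$ is not differentiable at the origin.

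On a fixed ball the minimizers stay in a compact subinterval of $(-1,1)$, and $u$ is Lipschitz. For $z\neq0$,
$$
\Phi_{tt}=\varphi''+\frac1\psi D^2N\Big(\frac z\psi\Big)\Big[y+\frac{\psi'}\psi z,\ y+\frac{\psi'}\psi z\Big]+2(q-1)N\Big(\frac z\psi\Big).
$$
So $\Phi$, which is $C^1$, is convex in $t$. Putting $r^2=|y|^2+|z|^2$, we have
\begin{equation}\label{ptt}
r^q\leq r^2|z|^{q-2}\lesssim\Phi_{tt}\lesssim|z|^{q-2}.
\end{equation}

A minimizer with $z=0$ can only occur on the closed set $\Sigma=\{(ty,y,-\varphi'(t))\}$, whose dimension is at most $m+1\leq n-2$. Outside $\Sigma$, the function $u$ is a smooth solution of (\ref{eq}). Writing $X=(x,y,s)$, we have there
$$
D^2u=D_X^2\Phi-\frac{\nabla_X\Phi_t\otimes\nabla_X\Phi_t}{\Phi_{tt}},\qquad|D^2_X\Phi|\lesssim|z|^{q-2},\qquad|\nabla_X\Phi_t|\lesssim1+r|z|^{q-2}.
$$
By (\ref{ptt}), $|D^2u|\lesssim\Phi_{tt}^{-1}+|z|^{q-2}$. In the variables $(z,y,t)$ we have $dX=\Phi_{tt}\,dz\,dy\,dt$. Using (\ref{ptt}) again,
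$$
\int|D^2u|^p\,dX\lesssim\int\big(r^{q(1-p)}+|z|^{(q-2)(p+1)}\big)\,dz\,dy\,dt .
$$
The right-hand side is taken over a bounded set, with $(z,y)\in\R^{n-1}$ and $z\in\R^{k-1}$. It is finite by (\ref{q}). Since $\Ha^{n-1}(\Sigma)=0$, almost every line in each coordinate direction misses $\Sigma$, and $u\in W^{2,p}$.
\end{proof}

\begin{cor}\label{c2}
There are $W^{2,p}$ solutions of (\ref{eq}) which are not $C^1$ in each of the following cases:
\begin{enumerate}
\item $p=k+1$, with $k\geq4$ and $n\geq k+4$, or with $4\mid k$ and $n\geq k+2$;
\item $p=\frac32k-\frac76$, with $k\geq5$ and $n\geq2k-1$.
\end{enumerate}
Moreover, the exponent $\min\{2k,n\}$ of \cite{JP} is optimal if $k$ is even and $n-k\leq\varrho(k/2)$.
\end{cor}
\begin{proof}
We can always increase $n$ by adding variables on which $u$ does not depend. If $4\mid k$, use case 1 of Theorem \ref{t4} with $n=k+2$. If $k\geq5$, use case 2 with $n=k+4$ and $p=k+1$; the sum in its hypothesis equals $2+\frac3k-\frac3{k+2}$. For $n=2k-1$ and $p=\frac32k-\frac76$, that sum equals $\frac{2(9p^2-1)}{9(p^2-1)}>2$. The last assertion is case 1 of the theorem, in which $\min\{2k,n\}=n$.
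\end{proof}

For isometric immersions the situation is different, because they are $1$-Lipschitz on convex domains. We will use two elementary properties of such maps. The first is the usual convexity argument in Kirszbraun's theorem. The second is a Euclidean form of the Busemann function argument in splitting theorems.

\begin{lem}\label{short}
Let $U$ be a $1$-Lipschitz map from a convex set $\Omega\subseteq\R^n$ to a Euclidean space. Suppose that $U$ preserves distances on a closed disc $D\subset\Omega$ with center $x_0$, radius $R$ and direction space $T$.
\begin{enumerate}
\item If $|U(y)-U(x_0)|=|y-x_0|$, then $U$ is an affine isometry on the convex hull of $D\cup\{y\}$.
\item If $v\in T$, $|v|\leq R/2$, $z\perp T$, and $x_0+z$, $x_0+z+v$ belong to $\Omega$, then
$$
|U(x_0+z+v)-U(x_0+z)-U(x_0+v)+U(x_0)|\leq2|z|\sqrt{|v|/R}.
$$
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $x_0=0$, $U(0)=0$, and $U$ agrees on $D$ with a linear isometry $L$.

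For $v\in D$ we have $|U(y)\mp Lv|^2\leq|y\mp v|^2$. The sum of these two inequalities is an equality, so $U$ preserves distances on $D\cup\{y\}$. If $x=\sum\lambda_is_i$ is a convex combination of points of this set, then
$$
\Big|U(x)-\sum\lambda_iU(s_i)\Big|^2=\sum\lambda_i|U(x)-U(s_i)|^2-\sum_{i<j}\lambda_i\lambda_j|s_i-s_j|^2\leq0,
$$
since the same expression with $|x-s_i|$ in place of $|U(x)-U(s_i)|$ vanishes. This proves the first part.

For the second, write $v=\tau e$ with $|e|=1$ and $\tau\geq0$. Put $\eta(t)=\langle U(z+te),Le\rangle-t$ for $0\leq t\leq\tau$. From
$$
|U(z+te)\mp RLe|\leq\sqrt{(R\mp t)^2+|z|^2}\leq R\mp t+|z|^2/R
$$
we get $|\eta(t)|\leq|z|^2/R$. Hence
$$
|U(z+v)-U(z)-Lv|^2\leq2\tau^2-2\tau\langle U(z+v)-U(z),Le\rangle=2\tau(\eta(0)-\eta(\tau))\leq4\tau|z|^2/R.\qedhere
$$
\end{proof}

We also need the weak developability theorem of Jerrard and Pakzad \cite[Proposition 2.1 and Sections 4, 5]{JP}. Let $\Omega\subset\R^n$ be bounded and open, $k<n$, and let $U\in W^{2,k+1}(\Omega,\R^{n+k})$ satisfy $DU^TDU=I$ almost everywhere. Then $\Omega$ is a disjoint union of sets $F_0,\dots,F_k$ with the following properties:
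\begin{enumerate}
\item[(a)] each $\Omega_j=F_0\cup\dots\cup F_j$ is open;
\item[(b)] each $x\in F_j$ lies in an $(n-j)$-plane $P$ such that $\Ha^{n-j}$-almost all points of the component of $x$ in $P\cap\Omega_j$ are Lebesgue points of $DU$, with one and the same Lebesgue value.
\end{enumerate}
In the terminology of \cite{JP}, $U$ is \emph{$(n-k)$-developable} if, in addition, it is $C^1$, so that $DU$ is constant on those components.

\begin{teo}\label{t5}
Let $1\leq k<n$, let $\Omega\subset\R^n$ be bounded and open, and let $U\in W^{2,k+1}(\Omega,\R^{n+k})$ be an isometric immersion. Then $U\in C^{1,\alpha}_{loc}$ with $\alpha=1/(2n-k+1)$, and $U$ is $(n-k)$-developable.
\end{teo}
\begin{proof}
Only the regularity needs proof, so we may assume that $\Omega$ is a ball. Then $U$ is $1$-Lipschitz. A Lipschitz map is differentiable at each Lebesgue point of its derivative. Therefore $U$ is an affine isometry on each component in (b).

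Let $\delta(x)$ be the distance from $x$ to $\partial\Omega$. We claim that \emph{each $x\in F_j$ is the center of an $(n-k)$-disc of radius $c_j\delta(x)$ on which $U$ is isometric}, where $c_j=4^{j-k}/2$.

We argue by descending induction on $j$. The claim is clear if the disc of radius $\delta(x)/2$ about $x$ in its plane $P$ is contained in $\Omega_j$, as always happens for $j=k$. Otherwise, let $x'$ be a point of this disc outside $\Omega_j$ which is nearest to $x$. Then $\delta(x')\geq\delta(x)/2$, and $x'\in F_i$ for some $i>j$. Let $D'$ be the disc centered at $x'$ given by the induction hypothesis.

By continuity, $U$ is isometric on the segment from $x'$ to $y=2x-x'$. By Lemma \ref{short}, it is isometric on the convex hull of $D'\cup\{y\}$. This hull contains $\frac12(D'+y)$, which is a disc centered at $x$ of radius at least $c_i\delta(x)/4\geq c_j\delta(x)$. The claim is proved.

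Now let $x$ range over a compact subset of $\Omega$, so that the radii of these discs are bounded below. Let $T$ be the direction space of the disc at $x$. For small $r>0$, put $\sigma=r^{2\alpha}\geq r$. By Fubini's theorem, there is $v_0\in T$ with $|v_0|\leq\sigma$ such that the restriction of $U$ to the $k$-dimensional slice $(x+v_0+T^\perp)\cap\Omega$ is in $W^{2,k+1}$, and the integral of $|D^2U|^{k+1}$ on this slice is at most $C\sigma^{k-n}$.

By Morrey's inequality, on the disc $\{z\in T^\perp:\ |z|\leq r\}$ the map $z\mapsto U(x+v_0+z)$ differs from an affine map by at most
$$
C\,r^{1+\frac1{k+1}}\,\sigma^{-\frac{n-k}{k+1}}=C\,r^{1+\alpha}.
$$
Apply the second part of Lemma \ref{short} to $v_0$ and to an arbitrary $v\in T$ with $|v|\leq r$. It gives
$$
U(x+v+z)=U(x+v_0+z)+U(x+v)-U(x+v_0)+O(r\sqrt\sigma),
$$
and $U(x+v)$ is affine in $v$. Thus $U$ differs from an affine map by at most $Cr^{1+\alpha}$ on $B_r(x)$. Since this holds uniformly in $x$ and $r$, Campanato's criterion \cite{C} shows that $U\in C^{1,\alpha}_{loc}$.
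\end{proof}

Some questions remain open. We do not know whether the extension in Theorem \ref{t1} is always $C^2$, nor whether every non-conical isolated singularity of an analytic solution is $C^1$ when $n\geq4$. For functions, the conjecture of Jerrard and Pakzad is not decided here when $k=2,3$, or in the cases with $n-k\in\{2,3\}$ not covered by Theorem \ref{t4}. Both families in that theorem stop near $p=3k/2$, and it would be interesting to know whether this is the true threshold in large dimension.

\end{document}
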